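\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem*{WLemma}{Word Lemma}
\newtheorem*{Th}{Theorem}
\newtheorem*{BSTh}{Bass--Serre Theorem}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that free products\\ are strongly verbally closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazhuga proved that a verbally closed subgroup which splits as a nontrivial free
product is algebraically closed, whatever the ambient group. We give a short
elementary proof of this theorem, including the infinite dihedral case. Outside
that case, a finite system of equations is replaced by one explicit product of
powers, whose solutions are controlled by counting subwords modulo primes.

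\medskip\noindent
\textbf{Keywords:} verbally closed subgroups, algebraically closed subgroups,
free products, counting quasimorphisms.
\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a group $G$. Following \cite{MR}, we call $H$
\emph{verbally closed} in $G$ if an equation $w(z_1,\dots,z_n)=h$, with $w$ a
coefficient-free word and $h\in H$, is solvable in $H$ as soon as it is solvable
in $G$.

If the same holds for all finite systems of equations with coefficients in $H$,
then $H$ is \emph{algebraically closed} in $G$. This is the case, for instance,
when $H$ is a \emph{retract} of $G$, that is, when some homomorphism $G\to H$ is
the identity on $H$.

A group is \emph{strongly verbally closed} \cite{M18} if, in every overgroup, its
verbal closedness implies its algebraic closedness. Myasnikov and Roman'kov
\cite{MR} showed that verbally closed subgroups of free groups of finite rank are
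retracts. Their tool was the test words of Lee \cite{Lee}, which refine those of
Ivanov \cite{Iv}. Later work gave the following.

\begin{Th}[\cite{KM,M18,KMM}]
Free groups are strongly verbally closed. So are free products of two or more
nontrivial groups, each of which satisfies a nontrivial law; in particular, so is
the infinite dihedral group $D_\infty=\Z_2*\Z_2$.
\end{Th}

Mazhuga \cite{M19} removed all restrictions on the factors. It is his theorem that
we reprove here. A free product is \emph{nontrivial} if it has at least two factors
and all its factors are nontrivial groups.

\begin{MainTh}
Every nontrivial free product of groups is strongly verbally closed.
\end{MainTh}

We know of two earlier proofs, and both quote \cite{KMM} for $D_\infty$. The proof
in \cite{M19} builds test words recursively from an Ivanov-type word and analyses
the cancellations in them. Bogopolski \cite{B2} obtained the theorem from a more
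general one on acylindrically hyperbolic groups without nontrivial finite normal
subgroups. His proof rests on the description of solutions of $x^ny^m=a^nb^m$ and
on the test words developed in \cite{B1}. The proof below uses only normal forms in
free products and the basic properties of axes in a tree.

A nontrivial free product other than $D_\infty$ can be written as $A*B$ with
$|A|\geq3$ and $|B|\geq2$. For these groups the Main Theorem follows from the next
lemma.

\begin{WLemma}
Let $H=A*B$, where $|A|\geq3$ and $|B|\geq2$, and let
\[
S=\{ab\mid a\in A\setminus\{1\},\ b\in B\setminus\{1\}\}.
\]
For every $\underline s=(s_1,\dots,s_n)\in S^n$ there are a tuple
$\underline m\in H^{n+2}$ and a coefficient-free word
$M(z_1,\dots,z_n,t_1,\dots,t_{n+2})$ with the following property. If
$\underline y\in H^n$ and $\underline m'\in H^{n+2}$ satisfy
\[
M(\underline y,\underline m')=M(\underline s,\underline m),
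\]
then there is $g\in H$ such that $y_j=gs_jg^{-1}$ for $j=1,\dots,n$.
\end{WLemma}

This is weaker than the lemma of the same name in \cite{M19}, which needs no
auxiliary entries and applies to more general tuples, but it is all that the Main
Theorem requires. We prove it in two parts. Section~3 shows that a single equation
can prescribe the conjugacy classes of many elements at once. Section~4 gives a
finite list of elements whose conjugacy classes determine $\underline s$ up to
simultaneous conjugation. Section~5 combines the two parts and treats $D_\infty$.
The sources of the ideas are named where they are used.

\medskip\noindent
\textbf{Notation.} We write $g\sim h$ if $g$ and $h$ are conjugate in $H$. Tuples
are underlined. The word ``run'' and the labels of paths in a tree are defined in
Sections~4 and~2, respectively.

\section{Auxiliary definitions and statements}

In Sections 2--4, $H=A*B$ with $A,B\neq1$. A \emph{letter} is a nontrivial element
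of $A$ or of $B$. A word in the letters is \emph{reduced} if adjacent letters lie in
different factors. We identify $g\in H$ with its reduced word and denote the number
of its letters by $|g|$. A reduced word $w$ is
\begin{itemize}
\item \emph{cyclically reduced} if $|w|\geq2$ and its first and last letters lie in
different factors;
\item \emph{simple} if it is cyclically reduced and is not a power of a shorter word;
\item \emph{unbordered} if no nonempty proper prefix of $w$ is also a suffix of $w$.
\end{itemize}
For cyclically reduced $w$, we denote by $w^\infty$ the two-sided infinite word
$\cdots www\cdots$.

An element $g\in H$ is \emph{hyperbolic} if it is conjugate to a cyclically reduced
word $w$; we then put $\|g\|=|w|$. Every other element is conjugate to a letter or
to $1$. Two cyclically reduced words are conjugate if and only if they are cyclic
shifts of each other \cite[Ch.~IV, \S1]{LS}. Each hyperbolic element is conjugate to
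a positive power of a simple word.

Distinct occurrences of an unbordered word in any word are disjoint, and the inverse
of an unbordered word is unbordered. We also need a classical property of Lyndon
words.

\begin{Lemma}\label{lyndon}
Every simple word has an unbordered cyclic shift.
\end{Lemma}

\begin{proof}
Order the letters of the word, and let $p$ be its lexicographically least shift. By
simplicity, every nontrivial shift of $p$ is strictly greater than $p$. Suppose that
$p=vw=w'v$ with $v,w,w'$ nonempty. Then $wv>p=w'v$ gives $w>w'$, whereas
$vw'>p=vw$ gives $w'>w$.
\end{proof}

The \emph{Bass--Serre tree} $T$ of $H$ has the cosets $gA$ and $gB$ as vertices and
the elements $g\in H$ as edges; the edge $g$ joins $gA$ to $gB$. The group $H$ acts
on $T$ by left multiplication. The \emph{label} of a geodesic with consecutive edges
$g_0,\dots,g_l$ is the reduced word $(g_0^{-1}g_1)\cdots(g_{l-1}^{-1}g_l)$. It has
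one letter for each inner vertex, and it is preserved by the action.

For cyclically reduced $w$, the edges $w^ip$, where $i\in\Z$ and $p$ is a prefix of
$w$, form a directed line $L_w$ with label $w^\infty$. The element $gwg^{-1}$
translates the line $gL_w$, its \emph{axis}, forward by $|w|$. The following facts
are standard; see \cite[Ch.~I, \S\S4, 6]{Serre} and \cite[\S1]{CM}.

\begin{BSTh}
The graph $T$ is a tree. Let $g,h\in H$ be hyperbolic, with axes $L$ and $L'$.
\begin{enumerate}
\item[T1)] $\dist(o,go)=\|g\|+2\dist(o,L)$ for every vertex $o$.
\item[T2)] If $L\cap L'=\varnothing$, then $gh$ is hyperbolic and
$\|gh\|=\|g\|+\|h\|+2\dist(L,L')$.
\end{enumerate}
\end{BSTh}

Finally, three pairwise intersecting subtrees of a tree have a common vertex, namely
the median of three vertices chosen in the pairwise intersections.

\section{Proof of the Word Lemma, part I}

The aim of this section is the following lemma.

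\begin{Lemma}\label{powers}
Let $q_1,\dots,q_k$ be distinct primes, and put $N_i=20k\prod_{j\neq i}q_j$. Let
$x_1,\dots,x_k$ be simple words such that $x_i\not\sim x_i^{-1}$ for all $i$ and
$x_i\not\sim x_j^{\pm1}$ for $i\neq j$. If $y_1,\dots,y_k\in H$ and
\begin{equation}\label{eq:powers}
y_1^{N_1}\cdots y_k^{N_k}=x_1^{N_1}\cdots x_k^{N_k},
\end{equation}
then $y_i\sim x_i$ for all $i$.
\end{Lemma}

For two factors, equations of this shape with a large common divisor of the exponents
were solved in \cite{B1}. Our proof uses the counting quasimorphisms of Brooks
\cite{Br}, taken for unbordered words as in the work of Grigorchuk \cite{Gr}.
Divisibility properties of counting functions were applied to verbal width by
Rhemtulla \cite{Rh} and by Bestvina, Bromberg and Fujiwara \cite{BBF}.

For each simple word $r$, fix an unbordered shift $p$ of $r$ and define
$\varphi_r\colon H\to\Z$ as follows. If $g$ is not hyperbolic, then $\varphi_r(g)=0$.
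If $g\sim w$ with $w$ cyclically reduced, then $\varphi_r(g)$ is the number of
occurrences of $p$ in $w^\infty$ that begin in a fixed copy of $w$, minus the same
number for $p^{-1}$. Clearly $\varphi_r$ is constant on conjugacy classes, and
$\varphi_r(g^e)=e\varphi_r(g)$ for $e\in\Z$.

\begin{Lemma}\label{count}
Let $r$ be a simple word.
\begin{enumerate}
\item[Q1)] If $g_1\cdots g_k=h_1\cdots h_k$, then
$\bigl|\sum_i\varphi_r(g_i)-\sum_i\varphi_r(h_i)\bigr|<20k$.
\item[Q2)] If $w$ is simple, $|w|\leq|r|$ and $w\not\sim r^{\pm1}$, then
$\varphi_r(w)=0$.
\item[Q3)] If $r\not\sim r^{-1}$, then $\varphi_r(r)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Q1) Let $f(g)$ be the number of occurrences of $p$ in the reduced word $g$, minus the
number of occurrences of $p^{-1}$. Then $f(g^{-1})=-f(g)$. Consider a reduced word
$v\alpha v'$, where $\alpha$ is a letter or is empty. The occurrences of $p$ that lie
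neither in $v$ nor in $v'$ all share a letter, so there is at most one of them. The
same holds for $p^{-1}$. Hence $|f(v\alpha v')-f(v)-f(v')|\leq1$.

For any $g,h\in H$, the reduced words of $g$, $h$ and $gh$ have the form
$g'\alpha t$, $t^{-1}\beta h'$ and $g'\gamma h'$, where each of $\alpha,\beta,\gamma$
is a letter or is empty. Therefore
\begin{equation}\label{eq:defect}
|f(gh)-f(g)-f(h)|\leq3.
\end{equation}

Write $g=twt^{-1}$, where $w$ is cyclically reduced or $|w|\leq1$. By
\eqref{eq:defect}, $|f(g)-f(w)|\leq6$. If $|w|\leq1$, then $f(w)=0=\varphi_r(g)$.
Otherwise, at most one occurrence of $p$ in $w^\infty$, and at most one of $p^{-1}$,
begins in a given copy of $w$ and ends outside it, so $|f(w)-\varphi_r(g)|\leq1$.
In both cases $|f(g)-\varphi_r(g)|\leq7$. Thus each of the two sums in Q1) differs
from $f(g_1\cdots g_k)$ by at most $3(k-1)+7k<10k$.

Q2) Suppose that $p^{\pm1}$ occurs in $w^\infty$. This occurrence is disjoint from its
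translate by $|w|$ letters, so $|w|\geq|p|=|r|$. Hence $|w|=|p|$ and $p^{\pm1}$ is a
shift of $w$, contrary to $w\not\sim r^{\pm1}$.

Q3) Since $|p|=|r|$, the word $p$ occurs in $r^\infty$ exactly once per period. The
word $p^{-1}$ does not occur, because it is not a shift of $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{powers}]
Let $r$ be any simple word. By \eqref{eq:powers} and Q1), the integer
$\sum_jN_j(\varphi_r(y_j)-\varphi_r(x_j))$ has absolute value less than $20k$. It is
also divisible by $20k$. Hence
\begin{equation}\label{eq:exact}
\sum_{j=1}^kN_j\bigl(\varphi_r(y_j)-\varphi_r(x_j)\bigr)=0.
\end{equation}
Dividing by $20k$ and reducing modulo $q_i$, we get
\begin{equation}\label{eq:cong}
\varphi_r(y_i)\equiv\varphi_r(x_i)\pmod{q_i}
\quad\text{for every $i$ and every simple word $r$.}
\end{equation}

Fix $i$. By \eqref{eq:cong} and Q3), $\varphi_{x_i}(y_i)\equiv1\pmod{q_i}$. So $y_i$
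is hyperbolic, say $y_i\sim w^e$ with $w$ simple, and
$e\varphi_{x_i}(w)\equiv1\pmod{q_i}$. Thus $q_i\nmid e$ and $\varphi_{x_i}(w)\neq0$.
The latter implies $w\not\sim w^{-1}$. Now \eqref{eq:cong} with $r=w$ gives
\[
\varphi_w(x_i)\equiv\varphi_w(y_i)=e\not\equiv0\pmod{q_i}.
\]
So both $\varphi_{x_i}(w)$ and $\varphi_w(x_i)$ are nonzero. Applying Q2) with the
longer of $w$ and $x_i$ as $r$, we obtain $w\sim x_i^{\pm1}$. Hence
$y_i\sim x_i^{e_i}$ for some $e_i\in\Z$.

Equality \eqref{eq:exact} now reads $\sum_jN_j(e_j-1)\varphi_r(x_j)=0$. If some
$e_i\neq1$, choose such an $i$ with $|x_i|$ maximal and take $r=x_i$. By Q2) and Q3),
the sum equals $N_i(e_i-1)\neq0$, a contradiction.
\end{proof}

\section{Proof of the Word Lemma, part II}

Assume now that $|A|\geq3$, and let $s_1,\dots,s_n\in S$. Fix distinct letters
$a,a'\in A$ and a letter $b\in B$. Put $c=ab$ and $d=a'b$. For $l\geq4$ define the
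\emph{marker} $m(l)=cd^{\,l}cd^{\,l+1}cd^{\,l+2}c$, and set
\[
u=m(4),\qquad v=m(7),\qquad m_j=m(3j+7),\qquad
X=\{m_j,\ m_js_j\mid j=1,\dots,n\}.
\]
We consider the $6n+3$ words
\begin{equation}\label{eq:list}
u,\quad v,\quad uv,\qquad\text{and}\qquad x,\quad ux,\quad vx\qquad(x\in X).
\end{equation}
They are products of elements of $S$, so they are cyclically reduced as written. The
aim of this section is the following lemma. It is an explicit analogue of a theorem
of Bogopolski and Ventura \cite{BV} on simultaneous conjugacy in torsion-free
hyperbolic groups.

\begin{Lemma}\label{rigid}
Let $\tilde u$, $\tilde v$ and $\tilde x$ $(x\in X)$ be elements of $H$ such that
\[
\tilde u\sim u,\quad \tilde v\sim v,\quad \tilde u\tilde v\sim uv,
\qquad\text{and}\qquad
\tilde x\sim x,\quad \tilde u\tilde x\sim ux,\quad \tilde v\tilde x\sim vx
\qquad(x\in X).
\]
Then there is $g\in H$ such that $\tilde x=gxg^{-1}$ for all $x\in X$.
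\end{Lemma}

We first prove two auxiliary statements. Note that $u$ contains the disjoint subwords
$\sigma_1=cd^4c$ and $\sigma_2=cd^6c$.

\begin{Lemma}\label{runs}
The words \eqref{eq:list} have the following properties.
\begin{enumerate}
\item[R1)] They satisfy the hypotheses imposed on $x_1,\dots,x_k$ in
Lemma~\ref{powers}.
\item[R2)] For $x\in X\cup\{v\}$, each of $\sigma_1,\sigma_2$ occurs exactly once per
period in $u^\infty$ and in $(ux)^\infty$, while none of
$\sigma_1^{\pm1},\sigma_2^{\pm1}$ occurs in $x^\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Arrange the $A$-letters of a cyclically reduced word on a circle, in their order. A
\emph{run} is a maximal block of consecutive equal letters on this circle. The cyclic
sequence of run lengths is a conjugacy invariant, and inversion reverses it.

In a word from \eqref{eq:list}, every marker $m(l)$ contributes runs of lengths $l$,
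$l+1$, $l+2$. All other runs come from pieces $c$, $cc$ or $cs_jc$, so they have
length at most $3$. Hence each run length exceeding $3$ occurs at most once. This
proves R2), because an occurrence of $\sigma_1^{\pm1}$ or $\sigma_2^{\pm1}$ produces
a run of length exactly $4$ or $6$, respectively.

It also shows that the word is not a proper power. The word is not conjugate to its
inverse, since inversion changes the cyclic order of the three runs of lengths $l$,
$l+1$, $l+2$. Finally, the set of run lengths determines which markers occur in the
word, and then the length of the word determines whether $s_j$ occurs. These data
distinguish the words \eqref{eq:list} and are invariant under conjugation and
inversion. This proves R1).
\end{proof}

\begin{Lemma}\label{pair}
Let $x\in X\cup\{v\}$. If $\tilde x\sim x$ and $u\tilde x\sim ux$, then
$\tilde x=u^ixu^{-i}$ for some $i\in\Z$.
\end{Lemma}

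\begin{proof}
Put $w=ux$ and write $u\tilde x=gwg^{-1}$. Since $\|u\tilde x\|=|u|+|x|$, T2) shows
that the axes of $u$ and $\tilde x$ have a common vertex $o$. Then
\[
\dist(o,u\tilde xo)\leq\dist(o,uo)+\dist(uo,u\tilde xo)=|u|+|x|=\|u\tilde x\|.
\]
By T1), equality holds and $o\in gL_w$. So the geodesic from $o$ to $u\tilde xo$ runs
forward along $gL_w$ and passes through $uo$. Thus the segment $I=[o,uo]$ runs forward
along both $L_u$ and $gL_w$.

The label of $I$ is a cyclic shift of $u$ with its last letter deleted. The deleted
letter belongs to at most one of $\sigma_1,\sigma_2$. Hence $I$ has a subpath labelled
by the other one; call that word $\sigma$. Let $p$ be the prefix of $u$ that precedes
$\sigma$. By R2), the first edge of this subpath has the form $u^ip$, as an edge of
$L_u$, and the form $gw^jp$, as an edge of $gL_w$. Therefore $g=u^iw^{-j}$, and
$u\tilde x=u^iwu^{-i}=u\cdot u^ixu^{-i}$.
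\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Conjugating all the given elements simultaneously, we may assume that $\tilde u=u$.
By Lemma~\ref{pair}, a further conjugation by a power of $u$ makes $\tilde v=v$ as
well. Let $x\in X$. By Lemma~\ref{pair} again, $\tilde x=u^ixu^{-i}$. We show that
$i=0$.

The line $L_u$ shares the edge $1$ with $L_v$ and the edge $u^i$ with $u^iL_x$. The
lines $L_v$ and $u^iL_x$ are the axes of $v$ and $\tilde x$, and they meet by T2),
because $\|v\tilde x\|=|v|+|x|$. So the three lines have a common vertex $o$.

If $i\neq0$, then the part of $L_u$ from the edge $1$ to the edge $u^i$ contains
subpaths labelled $\sigma_1$ and $\sigma_2$ with no common inner vertex. One of them
does not have $o$ as an inner vertex. It therefore lies in the convex hull of $o$ and
the edge $1$, or in that of $o$ and the edge $u^i$. So it lies in $L_v$ or in
$u^iL_x$, contrary to R2).
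\end{proof}

\section{Completion of the proof of the Word Lemma and proof of the Main Theorem}

\begin{proof}[Proof of the Word Lemma]
Keep the notation of Section~4, and put $\underline m=(m_1,\dots,m_n,u,v)$ and
$k=6n+3$. Let $W_1,\dots,W_k$ be the words
\[
t_{n+1},\quad t_{n+2},\quad t_{n+1}t_{n+2},\qquad\text{and}\qquad
\zeta,\quad t_{n+1}\zeta,\quad t_{n+2}\zeta,
\]
where $\zeta$ ranges over $t_j$ and $t_jz_j$ for $j=1,\dots,n$. Their values at
$(\underline s,\underline m)$ are the words \eqref{eq:list}. With $N_1,\dots,N_k$ as
in Lemma~\ref{powers}, define
\[
M=W_1^{N_1}\cdots W_k^{N_k}.
\]
Suppose that $M(\underline y,\underline m')=M(\underline s,\underline m)$. By R1) and
Lemma~\ref{powers}, $W_i(\underline y,\underline m')\sim W_i(\underline s,\underline m)$
for all $i$. By Lemma~\ref{rigid}, there is $g\in H$ such that $m'_j=gm_jg^{-1}$ and
$m'_jy_j=gm_js_jg^{-1}$ for $j=1,\dots,n$. Hence $y_j=gs_jg^{-1}$.
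\end{proof}

The dihedral case is due to Klyachko, Mazhuga and Miroshnichenko \cite{KMM}. We give a
condensed version of their argument; the idea of projecting onto characters is theirs.

\begin{Lemma}\label{dihedral}
If $D\cong D_\infty$ is verbally closed in a finitely generated group $G$, then $D$ is
a retract of $G$.
\end{Lemma}

\begin{proof}
Regard $D$ as the group of maps $\xi\mapsto\pm\xi+l$ of $\Z$, and let $\tau$ be the
translation by $1$. Let $F$ be free on $z_1,\dots,z_n$, and let $\pi\colon F\to G$ be
an epimorphism with $\pi(z_1)=\tau$ and kernel $R$. Let $Q$ be the subgroup of $F$
generated by all squares; it is normal of index $2^n$.

Every homomorphism $F\to D$ has the form
$\psi_{\chi,\nu}\colon z_j\mapsto(\xi\mapsto\chi(z_j)\xi+\nu_j)$ for a character
$\chi\colon F\to\{\pm1\}$ and a vector $\nu\in\Z^n$. For $q\in Q$, the element
$\psi_{\chi,\nu}(q)$ is a translation by an amount linear in $\nu$. Write this amount
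as the scalar product $\nu\cdot\lambda_\chi(q)$. Then $\lambda_\chi\colon Q\to\Z^n$ is
a homomorphism, and $\lambda_\chi(gqg^{-1})=\chi(g)\lambda_\chi(q)$ for $g\in F$. Put
$q^{[\chi]}=\prod_g gq^{\chi(g)}g^{-1}$, where $g$ runs through a fixed ordered
transversal of $Q$ in $F$. By orthogonality of characters,
\begin{equation}\label{eq:orth}
\lambda_\chi\bigl(q^{[\chi]}\bigr)=2^n\lambda_\chi(q),\qquad
\lambda_{\chi'}\bigl(q^{[\chi]}\bigr)=0\quad\text{for }\chi'\neq\chi.
\end{equation}

The vectors having a positive multiple in $\lambda_\chi(Q\cap R)$ form a direct summand
of $\Z^n$. Let $P_\chi\colon\Z^n\to\Z^n$ be a projection with this summand as its
kernel, and put $\theta_\chi=\lambda_\chi(z_1^2)$. Since
$P_\chi\theta_\chi-\theta_\chi\in\ker P_\chi$, there are an integer $k\geq1$, common to
the finitely many $\chi$, and elements $r_\chi\in Q\cap R$ with
$\lambda_\chi(r_\chi)=k(P_\chi\theta_\chi-\theta_\chi)$. Consider the word
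\[
W=z_1^{2^{n+1}k}\prod_\chi r_\chi^{[\chi]}\in Q.
\]
We have $\pi(W)=\tau^{2^{n+1}k}$, and \eqref{eq:orth} gives
$\lambda_\chi(W)=2^nkP_\chi\theta_\chi$ for every $\chi$. By verbal closedness,
$\psi_{\chi,\nu}(W)=\tau^{2^{n+1}k}$ for some $\chi$ and $\nu$; that is,
$\nu\cdot P_\chi\theta_\chi=2$. Let $\psi=\psi_{\chi,\mu}$, where
$\mu=P_\chi^{\top}\nu$. Then $\psi(z_1^2)=\tau^2$ and $\psi(Q\cap R)=1$.

If $r\in R$, then $[r,z_1^2]$ and $r^2$ lie in $Q\cap R$. So $\psi(r)$ commutes with
$\tau^2$, hence is a translation, and its square is trivial. Thus $\psi(r)=1$, and
$\psi$ induces a homomorphism $\bar\psi\colon G\to D$. From $\bar\psi(\tau)^2=\tau^2$
we get $\bar\psi(\tau)=\tau$. The image of a reflection inverts $\tau$, so it is a
reflection. Therefore $\bar\psi|_D$ is an automorphism of $D$, and
$(\bar\psi|_D)^{-1}\circ\bar\psi$ is a retraction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
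Let a nontrivial free product $H$ be verbally closed in $G$. Consider a finite system
of equations with coefficients in $H$ that has a solution in $G$.

If $H\cong D_\infty$, then $H$ and this solution generate a finitely generated
subgroup of $G$ in which $H$ is verbally closed. The retraction given by
Lemma~\ref{dihedral} maps the solution to a solution in $H$.

Otherwise, grouping the factors, write $H=A*B$ with $|A|\geq3$ and $|B|\geq2$. The set
$S$ generates $H$. Indeed, given a letter $a\in A$, choose
$a_1\in A\setminus\{1,a^{-1}\}$ and a letter $b\in B$; then
$a=(aa_1b)(a_1b)^{-1}$. So $\langle S\rangle$ contains $A$, and hence also $B$.

We now make the usual reduction (compare \cite{KM}). Express the coefficients through
a finite nonempty subset $S_0\subseteq S$. Replace each $s\in S_0$ by a new unknown
$\zeta_s$, and add the equation $\zeta_s=s$. Then replace each of the resulting
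coefficient-free equations $w=1$ by $w\zeta_s=s$, for one fixed $s\in S_0$. These steps
do not affect solvability in $G$ or in $H$. So we may assume that the system is
\begin{equation}\label{eq:system}
w_j(\underline z)=s_j\qquad(j=1,\dots,n),
\end{equation}
where the words $w_j$ are coefficient-free and $s_j\in S$.

Take $M$ and $\underline m$ from the Word Lemma. The equation
\[
M\bigl(w_1(\underline z),\dots,w_n(\underline z),\underline t\bigr)
=M(\underline s,\underline m)
\]
is solvable in $G$: use a solution of \eqref{eq:system} and
$\underline t=\underline m$. By verbal closedness, it has a solution
$(\underline z,\underline t)=(\underline h,\underline m')$ in $H$. By the Word Lemma,
there is $g\in H$ with $w_j(\underline h)=gs_jg^{-1}$ for all $j$. Hence
$g^{-1}\underline h\,g$ is a solution of \eqref{eq:system} in $H$.
\end{proof}

\end{document}
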